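\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.54cm]{geometry}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\idl}{\mathcal{D}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cE}{\mathsf{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\Span}{span}

\title{A short proof of the classification of\\ pseudorigid permutations}
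\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lapid and Shusterman proved that the component of Lusztig's nilpotent variety
attached to a permutation is pseudorigid exactly when the permutation is
pseudosmooth. Their proof relies on a computer enumeration. We give a short
proof by hand, which includes their hereditary theorem for arbitrary
multisegments. Nakayama's lemma shows that the relevant rank condition is
preserved by inflation, and the eight terminal families of the classification
are read off from the relative position of the four corners.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Pi$ be the preprojective algebra of an equioriented quiver of type $A$
over an algebraically closed field $\kk$. The $\Pi$-module structures on a
graded vector space $V$ form Lusztig's nilpotent variety $\Lambda(V)$
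\cite{Lus}, whose irreducible components $C_\mm$ are labeled by multisegments
$\mm=\sum_i[a_i,b_i]$. A component $C$ is \emph{rigid} if $\Ext^1_\Pi(x,x)=0$
for some $x\in C$, and \emph{pseudorigid} if $\Ext^1_\Pi(x,y)=0$ for generic
$(x,y)\in C\times C$. By \cite[Theorem 1.2]{CBS}, the second condition means
that $C\oplus C$ is again a component. We apply both adjectives to $\mm$ as
well, and to a permutation $\sigma\in S_n$ through the multisegment
\[
   \mm_\sigma=\sum_{i=1}^n[i,2n-\sigma(i)] .
\]
Lapid and M\'{\i}nguez \cite{LM} showed that the rigid permutations are those
avoiding $3412$ and $4231$, that is, those whose Schubert variety is smooth
\cite{LakS}. See \cite{Lap} for a recent refinement. The pseudorigid
permutations were determined by Lapid and Shusterman \cite{LS}. Our purpose is
to give a simpler proof of their result.

To state it we need their definitions. The \emph{corners} $\cW,\cN,\cS,\cE$ of
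$\sigma$ are the leftmost, highest, lowest and rightmost of its points
$(i,\sigma(i))$. A corner is \emph{good} if the points forming an inversion
with it make up a decreasing sequence. An \emph{inflation} of a permutation
replaces each entry by a nonempty decreasing run of consecutive values, and a
\emph{tower} is an inflation of one of
\begin{equation}\label{eq:eight}
   3412,\quad 4231,\quad 35142,\quad 42513,\quad 426153,\quad
   45312,\quad 463152,\quad 526413 .
\end{equation}
We call $\sigma$ \emph{indecomposable} if it preserves no set $\{1,\dots,t\}$
with $0<t<n$. The \emph{pseudosmooth} permutations are defined by recursion on
the size. An indecomposable permutation is pseudosmooth if it has size one, or
is a tower, or has a good corner whose removal leaves a pseudosmooth
permutation. An arbitrary permutation is pseudosmooth if each of its
indecomposable direct summands is. Finally, an inversion is \emph{minimal} if
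no point lies inside the rectangle that it spans.

\begin{theorem}[{\cite[Theorem 5.18 and Remark 7.19]{LS}}]\label{thm:A}
The following conditions on $\sigma\in S_n$ are equivalent.
\begin{enumerate}
\item\label{A:prig} $\sigma$ is pseudorigid.
\item\label{A:sparse} Every pattern of $\sigma$ has at most as many minimal
inversions as points.
\item\label{A:psm} $\sigma$ is pseudosmooth.
\end{enumerate}
When they hold, there are parameters $\lambda,\mu$ with coordinates in
$\{0,1\}$ for which $S_{\lambda,\mu}$ is surjective over every field.
\end{theorem}

Here $S_{\lambda,\mu}(a)=a\lambda-\mu a$ is the map from the incidence algebra
of the inversion poset of $\sigma$ to its radical; see Section~\ref{sec:perm}.
On the way we also prove the second main result of \cite{LS}.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{thm:B}
Let $\mm=\sum_{i\in I\sqcup J}[a_i,b_i]$, where $a_i\ne a_j$ and $b_i\ne b_j$
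for all $i\in I$ and $j\in J$. If $\mm$ is rigid (resp.\ pseudorigid), then the
partial sums $\mm_I$ and $\mm_J$ are rigid (resp.\ pseudorigid).
\end{theorem}

Let us compare the proofs. In \cite{LS}, pseudorigidity of the towers is proved
by peeling a colored bipartite graph. Eight tabulated peelings with additional
structure are lifted to all inflations. We observe instead that $\mu$ acts
nilpotently on the cokernel of $S_{\lambda,\mu}$, so that surjectivity can be
tested modulo $\mu$. After this reduction the equations for an inflation
collapse to those for the original permutation. Moreover, $\mu$ can always be
taken to be the indicator matrix of the minimal inversions, and $\lambda$ to
differ from it in at most one entry per indecomposable summand.

For the converse, \cite{LS} studies the minimal permutations that are not
pseudosmooth. Those of size at most eight are enumerated by computer. The
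larger ones are treated through the block structure of the inversion graph,
after a further finite check in size nine. We need neither minimal
counterexamples nor any enumeration. We show directly that if $\sigma$ is
indecomposable, satisfies (\ref{A:sparse}) and has no good corner, then either
it is an inflation of $4231$ or its corners form the pattern $3412$. In the
latter case the corners cut the plot into nine cells, and the other seven
permutations in \eqref{eq:eight} appear together, as patterns of $5274163$.

For Theorem~\ref{thm:B} we keep the idea of \cite[\S2]{LS}, which is to deform
$S_{\lambda,\mu}$ and then move the parameters into block diagonal form. We
enlarge the algebra slightly so that the parameters lie in an ideal. The
deformation is then a translation by an idempotent, and the relative
derivations, the fringe subbimodule and the dominance argument of \cite{LS} are
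not needed. Three other elementary steps also occur in \cite{LS}, namely
Lemmas~\ref{lem:count}, \ref{lem:corner} and~\ref{lem:cornersquare}. They are
proved below, and no result of \cite{LS} is assumed.

\subsection{Conventions}

The characteristic of $\kk$ is arbitrary. Over a field which is not
algebraically closed, rigidity and pseudorigidity refer to the algebraic
closure. Algebras are unital and finite-dimensional, and posets are finite.
Subsets of a poset carry the induced order. Matrix units are denoted by
$e_{ij}$.

\section{Heredity for nilpotent ideals}\label{sec:hered}

Let $\alg$ be an algebra and $\idl$ a nilpotent two-sided ideal. For
$\lambda,\mu\in\idl$ define
\[
   S_{\lambda,\mu}:\alg\longrightarrow\idl,\qquad a\longmapsto a\lambda-\mu a,
\]
and, in the notation of \cite{LS}, put
\[
   \dfr_\sharp(\alg,\idl)=\min_{\lambda}\cork S_{\lambda,\lambda},\qquad
   \dfr_\flat(\alg,\idl)=\min_{\lambda,\mu}\cork S_{\lambda,\mu},
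\]
where the corank is the dimension of the cokernel.

\begin{proposition}[the corank inequality]\label{prop:hered}
Let $e\in\alg$ be an idempotent which is central modulo $\idl$, and let
$f=1-e$. Then for $*\in\{\sharp,\flat\}$,
\[
   \dfr_*(\alg,\idl)\ge\dfr_*(e\alg e,e\idl e)+\dfr_*(f\alg f,f\idl f).
\]
\end{proposition}

\begin{proof}
Take $\lambda,\mu$ attaining the minimum on the left, with $\lambda=\mu$ if
$*=\sharp$. For $t\in\kk$ put $y=\lambda+te$ and $z=\mu+te$. By the assumption
on $e$, the map $S_{y,z}(a)=ay-za$ still takes $\alg$ into $\idl$. Since $\kk$
is infinite and rank is lower semicontinuous, we can fix $t\ne0$ with
$\cork S_{y,z}\le\dfr_*(\alg,\idl)$.

We have $y(y-t)\in\idl$, so $y^m(y-t)^m=0$ for some $m\ge1$. Choose a
polynomial $p$ congruent to $0$ modulo $X^m$ and to $1$ modulo $(X-t)^m$. Then
$\varepsilon=p(y)$ is an idempotent commuting with $y$, and
$\varepsilon\equiv p(te)=e$ modulo $\idl$. The element
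$g=e\varepsilon+f(1-\varepsilon)$ lies in $1+\idl$, so it is invertible, and
$g\varepsilon=eg$. Hence $gyg^{-1}=\lambda'+te$ where $\lambda'\in\idl$
commutes with $e$. In the same way $hzh^{-1}=\mu'+te$ where $\mu'\in\idl$
commutes with $e$; we take $h=g$ if $*=\sharp$.

The map $S'=S_{\lambda'+te,\,\mu'+te}$ has the same corank as $S_{y,z}$, because
$S'(hag^{-1})=hS_{y,z}(a)g^{-1}$. Moreover,
\[
   eS'(a)e=S_{e\lambda'e,\,e\mu'e}(eae),\qquad
   fS'(a)f=S_{f\lambda'f,\,f\mu'f}(faf).
\]
Therefore the projection $\idl\to e\idl e\oplus f\idl f$ induces a surjection
from the cokernel of $S'$ onto the direct sum of the cokernels of these two
maps.
\end{proof}

\section{Nilpotent varieties and multisegments}\label{sec:nilp}

\subsection{The rank conditions}

We recall the standard translation of the two notions into linear algebra
(cf.\ \cite{MW}, \cite[\S4]{LM} and \cite[\S3]{LS}). Let
$\mm=\sum_{i\in K}[a_i,b_i]$. Let $V$ have a basis $v_{i,s}$, with $i\in K$ and
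$a_i\le s\le b_i$, where $v_{i,s}$ has degree $s$; put $v_{i,s}=0$ for other
$s$. Define $Tv_{i,s}=v_{i,s+1}$ on the basis. For $d=0,1$ let $H_d$ be the
space of endomorphisms of $V$ of degree $-d$ that commute with $T$. The points
of $\Lambda(V)$ are the commuting pairs of endomorphisms of degrees $1$ and
$-1$, and $C_\mm$ is the closure of the set of pairs isomorphic to
$x_\lambda=(T,\lambda)$ for some $\lambda\in H_1$.

For $\lambda,\mu\in H_1$ the space $\Hom_\Pi(x_\lambda,x_\mu)$ is the kernel of
\begin{equation}\label{eq:SH}
   S_{\lambda,\mu}:H_0\longrightarrow H_1,\qquad a\longmapsto a\lambda-\mu a .
\end{equation}
Crawley-Boevey's formula \cite[Lemma 1]{CB} states that for $x,y\in\Lambda(V)$,
\[
   \dim\Ext^1_\Pi(x,y)=\dim\Hom_\Pi(x,y)+\dim\Hom_\Pi(y,x)-2q,
\]
where $q=\sum_s\dim V_s\,(\dim V_s-\dim V_{s+1})$. The commutator with $T$,
as a map from endomorphisms of degree $0$ to those of degree $1$, has kernel
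$H_0$, and its cokernel is dual to $H_1$ under the trace form. Thus
$q=\dim H_0-\dim H_1$, and
\[
   \dim\Ext^1_\Pi(x_\lambda,x_\mu)=\cork S_{\lambda,\mu}+\cork S_{\mu,\lambda}.
\]
Vanishing of $\Ext^1_\Pi$ and surjectivity are open conditions, and
$H_1\times H_1$ is irreducible. Hence $\mm$ is pseudorigid if and only if
\eqref{eq:SH} is surjective for some $\lambda,\mu$, and rigid if and only if it
is surjective for some $\lambda=\mu$.

\subsection{The algebra of a multisegment}

An element of $H_d$ is determined by the images of the vectors $v_{j,a_j}$, and
the image of $v_{j,a_j}$ can be any vector of degree $a_j-d$ killed by
$T^{b_j-a_j+1}$. So $H_d$ has a basis indexed by the pairs $(i,j)$ with
\begin{equation}\label{eq:basis}
   a_i\le a_j-d\le b_i\le b_j-d .
\end{equation}
The element indexed by $(i,j)$ sends each basis vector $v_{j,s}$ to $v_{i,s-d}$
and kills the others. The left and right actions of $H_0$ on $H_1$ follow the
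multiplication rule of matrix units, a product being zero when its pair of
indices violates \eqref{eq:basis}.

Consider the following spaces of $K\times K$ matrices:
\begin{align*}
   B&=\Span\{e_{ij}:a_i\le a_j,\ b_i\le b_j\},\\
   B'&=\Span\{e_{ij}:a_i<a_j,\ b_i<b_j\},\\
   B''&=\Span\{e_{ij}:a_j>b_i+1\}.
\end{align*}
Then $B$ is an algebra and $B''\subseteq B'$ are nilpotent two-sided ideals.
Put $\alg_\mm=B/B''$ and $\idl_\mm=B'/B''$. By \eqref{eq:basis} we may identify
$\idl_\mm$ with $H_1$. The basis of $\alg_\mm$ consists of that of $H_0$
together with the $e_{ij}$ for which $a_j=b_i+1$, and these additional elements
annihilate $\idl_\mm$ on both sides. Therefore
$S_{\lambda,\mu}:\alg_\mm\to\idl_\mm$ has the same image as \eqref{eq:SH}, and
\begin{equation}\label{eq:crit}
\begin{aligned}
   \mm\text{ is rigid}&\iff\dfr_\sharp(\alg_\mm,\idl_\mm)=0,\\
   \mm\text{ is pseudorigid}&\iff\dfr_\flat(\alg_\mm,\idl_\mm)=0 .
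\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $e=\sum_{i\in I}e_{ii}$. If $e_{ij}\in B$ does not commute with $e$, then
one of $i,j$ is in $I$ and the other in $J$, so $e_{ij}\in B'$ by hypothesis.
Thus $e$ is central modulo $\idl_\mm$. The pairs cut out by $e$ and $1-e$ are
those of $\mm_I$ and $\mm_J$. Now apply Proposition~\ref{prop:hered} and
\eqref{eq:crit}.
\end{proof}

\section{Permutations and their posets}\label{sec:perm}

For a poset $(P,\prec)$ put
\[
   \alg_P=\Span\{e_{ij}:i\preceq j\},\qquad \idl_P=\Span\{e_{ij}:i\prec j\}.
\]
A \emph{cover} is a pair $i\prec k$ with no point strictly between; we also say
that $k$ covers $i$. The covers are the edges of the undirected \emph{cover
graph} $\Gamma_P$, and $P$ is \emph{connected} if $\Gamma_P$ is. Two comparable
points are always joined by a path in $\Gamma_P$. A point is \emph{extremal} if
it is minimal or maximal. Such a point is never strictly between two others, so
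\begin{equation}\label{eq:delete}
   \Gamma_{P-w}=\Gamma_P-w\qquad\text{if $w$ is extremal.}
\end{equation}

The \emph{inversion poset} $P_\sigma$ is the set of points of $\sigma$, where
$x\prec y$ if $x$ is northwest of $y$. (The words left, right, higher and lower
will always refer to the plot.) In $\mm_\sigma$ we have $a_j\le n\le b_i$ for
all $i,j$, so that $B''=0$ and
$(\alg_{\mm_\sigma},\idl_{\mm_\sigma})=(\alg_{P_\sigma},\idl_{P_\sigma})$.

Patterns of $\sigma$ correspond to subsets of $P_\sigma$, decreasing
subsequences to chains, and minimal inversions to covers. If a point is
incomparable with each of two comparable points, then it is southwest of both
or northeast of both. Hence the connected components of $P_\sigma$ are arranged
from southwest to northeast, and they are the indecomposable summands of
$\sigma$. The corners $\cW,\cN$ are minimal, the corners $\cS,\cE$ are maximal,
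and a corner is good exactly when the points comparable with it form a chain.

Call a poset $P$ \emph{sparse} if $\Gamma_U$ has at most $|U|$ edges for every
$U\subseteq P$. Condition (\ref{A:sparse}) of Theorem~\ref{thm:A} says that
$P_\sigma$ is sparse.

\begin{lemma}[counting covers; cf.\ {\cite[Lemma 3.8]{LS}}]\label{lem:count}
If $\sigma$ is pseudorigid, then $P_\sigma$ is sparse.
\end{lemma}

\begin{proof}
Let $U\subseteq P=P_\sigma$. As $\alg_P/\idl_P$ is commutative,
Proposition~\ref{prop:hered} applies to $e=\sum_{i\in U}e_{ii}$, so some
$S_{\lambda,\mu}:\alg_U\to\idl_U$ is surjective. At a cover $(i,k)$ of $U$ the
entry of $S_{\lambda,\mu}(a)$ is $a_{ii}\lambda_{ik}-\mu_{ik}a_{kk}$. These
linear forms in the $|U|$ variables $a_{jj}$ must be independent.
\end{proof}

\section{From pseudosmoothness to pseudorigidity}\label{sec:forward}

In this section the ground field is arbitrary.

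\subsection{A test for surjectivity}

\begin{lemma}[the reduced system]\label{lem:system}
Let $P$ be a poset and $\lambda,\mu\in\idl_P$. Then $S_{\lambda,\mu}$ is
surjective if and only if the following system in the unknowns $x_{ik}$,
$i\prec k$, has only the zero solution:
\begin{subequations}\label{eq:system}
\begin{align}
   \sum_{k\succ j}\lambda_{jk}x_{ik}&=0 &&(i\prec j),\label{eq:R}\\
   \sum_{h\prec i}\mu_{hi}x_{hj}&=0 &&(i\prec j),\label{eq:C}\\
   \sum_{k\succ i}\lambda_{ik}x_{ik}&=\sum_{h\prec i}\mu_{hi}x_{hi}
      &&(i\in P).\label{eq:D}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Write $S=S_{\lambda,\mu}$ and $\idl=\idl_P$. The equations say that the linear
form $x:e_{ik}\mapsto x_{ik}$ on $\idl$ vanishes on $\idl\lambda$, on $\mu\idl$
and on every $S(e_{ii})$. Such a form vanishes on the image $L$ of $S$, so it
is zero if $S$ is surjective.

Conversely, suppose that $L\ne\idl$. Since $\mu S(a)=S(\mu a)$, left
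multiplication by $\mu$ induces an endomorphism of $\idl/L$. It is nilpotent,
and hence not surjective. So some form $x\ne0$ vanishes on $L+\mu\idl$. This
space contains $\idl\lambda$, because $a\lambda=S(a)+\mu a$. Thus $x$ solves
\eqref{eq:system}.
\end{proof}

Let $c=c_P\in\idl_P$ be the matrix with entry $1$ at the covers and $0$
elsewhere.

\begin{definition}[certificates]\label{def:cert}
A \emph{certificate} for $P$ is a matrix $\lambda\in\idl_P$ with entries in
$\{0,1\}$ such that
\begin{enumerate}
\item $S_{\lambda,c}$ is surjective over every field, and
\item either $\lambda=c$, or $\lambda$ differs from $c$ in a single entry
$(u,v)$ and $\{p:p\succ u\}$ is not a chain.
\end{enumerate}
\end{definition}

From now on \eqref{eq:system} is always taken with $\mu=c$.

\subsection{Towers}

\begin{lemma}[the eight permutations]\label{lem:eight}
The poset of each permutation in \eqref{eq:eight} has a certificate.
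\end{lemma}

\begin{proof}
We obtain $\lambda$ from $c$ by switching one entry $(u,v)$, from $1$ to $0$ or
from $0$ to $1$. The point $u$ will be minimal, and $\{p:p\succ u\}$ will not
be a chain. Let $x$ solve \eqref{eq:system}. Summing \eqref{eq:D} over all $i$
gives $x_{uv}=0$. Since row $u$ of $\lambda$ does not occur in \eqref{eq:R},
it follows that $x$ also solves the system with $\lambda=\mu=c$. In particular,
\eqref{eq:D} says that the values of $x$ on the covers form a flow on
$\Gamma_P$ which is conserved at every vertex. In each case below, the edges of
$\Gamma_P$ other than $(u,v)$ form a tree, so this flow is zero. It remains to
choose $(u,v)$ and to show that $x$ vanishes on the pairs which are not covers.

For the first five permutations $\Gamma_P$ is a cycle. Let $(u,v)$ be any cover
with $u$ minimal. If $i\prec k$ is not a cover, choose $j\succ i$ covered by
$k$. As $j$ is not minimal and has degree two, $k$ is the only point covering
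$j$. So \eqref{eq:R} at $(i,j)$ reads $x_{ik}=0$.

The poset of $45312$ has the form $a,b\prec m\prec r,s$. The pairs which are
not covers are those in $\{a,b\}\times\{r,s\}$. Equations \eqref{eq:R} at
$(a,m),(b,m)$ and \eqref{eq:C} at $(m,r)$ read
\begin{equation}\label{eq:four}
   x_{ar}+x_{as}=x_{br}+x_{bs}=x_{ar}+x_{br}=0 .
\end{equation}
So all four unknowns vanish if one does, and we take $(u,v)=(a,r)$.

The posets of $463152$ and $526413$ are both obtained from the previous one by
adding a point $p$ with $b\prec p\prec s$ and no other relations. The pairs
which are not covers are the same, and \eqref{eq:four} still holds. In addition
\eqref{eq:R} at $(b,p)$ gives $x_{bs}=0$. We take $(u,v)=(b,p)$.
\end{proof}

\begin{lemma}[inflation]\label{lem:inflate}
Let $P$ be obtained from a poset $\bar P$ by replacing each point $i$ by a
nonempty chain, its \emph{block}. If $\bar P$ has a certificate, then so
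does $P$.
\end{lemma}

\begin{proof}
Let $i^-$ and $i^+$ be the least and the greatest point of the block of $i$.
Call a cover \emph{internal} if it lies within a block. Given a certificate
$\bar\lambda$, let $\lambda$ be $1$ on the internal covers, put
$\lambda_{i^+k^-}=\bar\lambda_{ik}$ for $i\prec k$, and let all other entries
be zero. The same rule takes $c_{\bar P}$ to $c_P$, so the second condition of
Definition~\ref{def:cert} holds.

Let $x$ solve \eqref{eq:system} for $P$, and put $\bar x_{ik}=x_{i^+k^-}$. Then
$\bar x$ solves the system for $\bar P$: use \eqref{eq:R} at $(i^+,j^+)$,
\eqref{eq:C} at $(i^-,j^-)$, and the sum of \eqref{eq:D} over the block of $i$,
in which the internal covers cancel. Hence $\bar x=0$. Applying \eqref{eq:D}
successively along each block, starting at its least point, we see that $x$
also vanishes on the internal covers.

For any remaining pair $p\prec q$, either $q$ is not least in its block or $p$
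is not greatest in its block. In the first case let $(j,q)$ be the internal
cover ending at $q$. Then $p\prec j$, and \eqref{eq:R} at $(p,j)$ reads
$x_{pq}=0$. In the second case let $(p,j)$ be the internal cover starting at
$p$. Then $j\prec q$, and \eqref{eq:C} at $(j,q)$ reads $x_{pq}=0$.
\end{proof}

\subsection{Good corners and direct sums}

\begin{lemma}[adding a good corner; cf.\ {\cite[\S6.4]{LS}}]\label{lem:corner}
Let $w$ be an extremal point of $P$ such that the points comparable with $w$
form a chain. If $P-w$ has a certificate, then so does $P$.
\end{lemma}

\begin{proof}
Extend the certificate to a matrix $\lambda$ which agrees with $c_P$ in the row
and the column of $w$. By \eqref{eq:delete} the second condition of
Definition~\ref{def:cert} persists. Let $x$ solve \eqref{eq:system}.

Suppose that $w$ is minimal, and let the chain be
$w=w_0\prec w_1\prec\dots\prec w_r$. For $j<r$ the set $\{p:p\succ w_j\}$ is a
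chain. So row $w_j$ of $\lambda$ agrees with that of $c$, and its only nonzero
entry is at $w_{j+1}$. Hence \eqref{eq:D} at $w$ gives $x_{ww_1}=0$, and
\eqref{eq:R} at $(w,w_j)$ gives $x_{ww_{j+1}}=0$ for $0<j<r$. If $w$ is
maximal, the same argument applies with \eqref{eq:C} and the columns of
$\mu=c$. In both cases all unknowns involving $w$ vanish. The others then solve
the system for $P-w$, so they vanish too.
\end{proof}

\begin{proposition}\label{prop:forward}
If $\sigma$ is pseudosmooth, then there is a matrix $\lambda$ with entries in
$\{0,1\}$ such that $S_{\lambda,c}:\alg_{P_\sigma}\to\idl_{P_\sigma}$ is
surjective over every field. In particular, $\sigma$ is pseudorigid.
\end{proposition}

\begin{proof}
For a direct sum all the matrices are block diagonal. So it suffices to show,
by induction on the size, that $P_\sigma$ has a certificate when $\sigma$ is
indecomposable. For size one take $\lambda=0$. For a tower use
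Lemmas~\ref{lem:eight} and~\ref{lem:inflate}. Otherwise $\sigma$ has a good
corner $w$ with $\sigma-w$ pseudosmooth. Since $w$ is a leaf of the cover
graph, $\sigma-w$ is indecomposable by \eqref{eq:delete}, and
Lemma~\ref{lem:corner} completes the induction.
\end{proof}

\section{From pseudorigidity to pseudosmoothness}\label{sec:converse}

In view of Lemma~\ref{lem:count}, what remains is the following combinatorial
statement.

\begin{proposition}[the terminal cases]\label{prop:tower}
Let $\sigma$ be an indecomposable permutation with no good corner. If
$P_\sigma$ is sparse, then $\sigma$ is a tower.
\end{proposition}

The hypotheses and the conclusion are invariant under
$\sigma\mapsto\sigma^{-1}$ and under rotation of the plot by $180^\circ$. These
symmetries reverse $\prec$, and they act on the corners by
$(\cW\,\cS)(\cN\,\cE)$ and $(\cW\,\cE)(\cN\,\cS)$ respectively.

\subsection{Squares and cycles}

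Counting six covers on five points, we see that
\begin{equation}\label{eq:K23}
\begin{gathered}
\text{a sparse poset has no antichains $\{p_1,p_2,p_3\}$ and $\{q_1,q_2\}$}\\
\text{with $p_i\prec q_j$ for all $i,j$, or with $p_i\succ q_j$ for all $i,j$.}
\end{gathered}
\end{equation}

\begin{lemma}[at most one cycle]\label{lem:onecycle}
Let $P$ be connected and sparse. Then $\Gamma_U$ contains at most one cycle for
every $U\subseteq P$.
\end{lemma}

\begin{proof}
Let $U'$ be the union of $U$ with the set of extremal points of $P$. By
\eqref{eq:delete}, $\Gamma_U$ is a subgraph of $\Gamma_{U'}$. For each $p\in P$
choose a minimal point $m(p)\preceq p$. If $p\prec q$, then $m(p)$ and $m(q)$
are joined in $U'$ through any maximal point $\succeq q$. As $P$ is connected,
all the $m(p)$ lie in one component of $U'$, and therefore $U'$ is connected. A
connected graph with no more edges than vertices has at most one cycle.
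\end{proof}

A \emph{square} is a poset with four points whose cover graph is a four-cycle.
There are two, the posets of $3412$ and of $4231$. Let $a$ be an extremal point
of a square $C$. Its two \emph{neighbors} $u,v$ in $\Gamma_C$ are incomparable,
and the \emph{opposite} point $z$ satisfies either $z\prec u,v$ or
$z\succ u,v$. We say that a point $p$ of an ambient poset \emph{screens} $a$
(in $C$) if $a\prec p\prec u,v$ or $a\succ p\succ u,v$. Such a point does not
belong to $C$.

\begin{lemma}[from a square to a cycle]\label{lem:cycle}
Let $a$ be an extremal point of a poset $U$ which lies in a square
$C\subseteq U$. If no point of $U$ screens $a$, then $a$ lies on a cycle of
$\Gamma_U$.
\end{lemma}

\begin{proof}
We may assume that $a$ is minimal. Choose points $u_0\preceq u$ and
$v_0\preceq v$ covering $a$ in $U$. If $u_0=v_0$, this point would screen $a$;
so $u_0\ne v_0$. Consecutive terms of the sequence $u_0,u,z,v,v_0$ are
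comparable points of $U-a$. Hence $u_0$ and $v_0$ are joined by a path in
$\Gamma_{U-a}=\Gamma_U-a$.
\end{proof}

\begin{lemma}[two squares]\label{lem:twosquares}
Let $P$ be connected and sparse. If a minimal point $a$ and a maximal point $b$
of $P$ each lie in a square, then $a\prec b$.
\end{lemma}

\begin{proof}
Let the squares be $C=\{a,u,v,z\}$ and $C'=\{b,u',v',z'\}$, with $z$ opposite
to $a$ and $z'$ opposite to $b$, and put $U=C\cup C'$. Note that $a\ne b$, since
$a\prec u$. Suppose that $a\not\prec b$. Then none of $b,u',v'$ is $\succeq a$.
Consequently, if $p\in C'$ and $p\succeq a$, then $p=z'$ and $u',v'\prec p$.

As $a$ is minimal, this shows that $a\notin C'$. It also shows that a point
$p\in U$ screening $a$ would satisfy $a,u',v'\prec p\prec u,v$. This
contradicts \eqref{eq:K23}, because $\{a,u',v'\}$ is an antichain. So no point
of $U$ screens $a$. Reversing the order, we see that no point of $U$ screens
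$b$ either.

By Lemma~\ref{lem:cycle}, $a$ lies on a cycle of $\Gamma_U$ and $b$ lies on a
cycle of $\Gamma_{U-a}=\Gamma_U-a$. These cycles are distinct, contrary to
Lemma~\ref{lem:onecycle}.
\end{proof}

The last ingredient is a familiar step in the theory of smooth permutations;
see \cite[Lemma 17]{OPY} and \cite[Lemma 5.7]{LS}.

\begin{lemma}[corners lie in squares]\label{lem:cornersquare}
If $\sigma$ has no good corner, then each of its corners lies in a square.
\end{lemma}

\begin{proof}
By rotation it is enough to treat $\cW$ and $\cS$. Since $\cW$ is not good,
$\sigma(1)\ne1$ and so $\cW\prec\cS$. If the interval $[\cW,\cS]$ contains two
incomparable points, they form a square with $\cW$ and $\cS$. Otherwise this
interval is a chain. As neither corner is good, there are then points
$x\succ\cW$ and $y\prec\cS$ outside it. The point $x$ is lower than $\cW$ and
to the right of $\cS$, while $y$ is higher than $\cW$ and to the left of $\cS$.
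Thus $\cW,y,\cS,x$ form the pattern $3412$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tower}}

Write $P=P_\sigma$.

\paragraph{The case of coinciding corners.}
Suppose that $\cW=\cN$ or $\cS=\cE$. By rotation we may assume that $\cW=\cN$,
so that $\cW$ is the least point of $P$. Since $\cS$ is not good, the interval
$[\cW,\cS]$ has two distinct maximal chains, and therefore contains a cycle of
$\Gamma_P$. The same holds for $[\cW,\cE]$, and by Lemma~\ref{lem:onecycle} the
two cycles are equal. The vertices of a cycle in a cover graph do not form a
chain, so there are incomparable points $x,y$ with $\cW\prec x,y\prec\cS,\cE$.
If $\cS\ne\cE$, these five points would form a subset with six covers. Hence
$\cS=\cE$ is the greatest point of $P$.

Take two distinct maximal chains of $P$. They are paths from $\cW$ to $\cS$
whose union contains the unique cycle of $\Gamma_P$. Any further edge would
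also lie on a path from $\cW$ to $\cS$, and so would produce a second cycle.
Therefore $\Gamma_P$ is the union of the two paths, and they separate exactly
once. In other words, $P$ consists of four nonempty chains
$P_1\prec P_2,P_3\prec P_4$, with no relations between $P_2$ and $P_3$. One of
$P_2,P_3$ is southwest of the other, so $\sigma$ is an inflation of $4231$.

\paragraph{The case of distinct corners.}
Suppose now that $\cW\ne\cN$ and $\cS\ne\cE$. By Lemmas~\ref{lem:cornersquare}
and~\ref{lem:twosquares} we have $\cW,\cN\prec\cS,\cE$, so $\cW,\cN,\cS,\cE$
form the pattern $3412$. Divide the plot into nine cells as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{\text{left of }\cN}
 &\multicolumn{1}{c}{\text{from $\cN$ to $\cS$}}
 &\multicolumn{1}{c}{\text{right of }\cS}\\ \cline{2-4}
\text{higher than }\cW & Z & P_{\cN} & G\\ \cline{2-4}
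\text{from $\cE$ to $\cW$} & P_{\cW} & M & P_{\cE}\\ \cline{2-4}
\text{lower than }\cE & F & P_{\cS} & Z'\\ \cline{2-4}
\end{array}
\]
The middle ranges include their endpoints, so each corner lies in the cell
named after it. The cell of a point determines its relations with the corners.
Namely, a point is $\succeq\cW$ unless it is in the top row, $\succeq\cN$
unless it is in the left column, $\preceq\cS$ unless it is in the right column,
and $\preceq\cE$ unless it is in the bottom row.

\emph{Step 1: $Z$ and $Z'$ are empty.} For $p\in Z$ the set $\{\cW,p,\cN\}$
would be an antichain whose points are $\prec\cS,\cE$, contrary to
\eqref{eq:K23}. The case of $Z'$ follows by rotation.

\emph{Step 2: $F$, $M$ and $G$ are chains, and at least one of them is empty.}
Two incomparable points of $M$, together with $\cW,\cN,\cS$, would give six
covers on five points. Two incomparable points of $F$, or of $G$, together with
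the four corners would give seven covers on six points. One point from each of
$F,M,G$, together with the four corners, would give eight covers on seven
points.

\emph{Step 3: every $x\in P_{\cW}$ is comparable with every $y\succeq\cW$.}
Suppose that $x$ and $y$ are incomparable. Neither is a corner, and we put
$U=\{\cW,\cN,\cS,\cE,x,y\}$. By Step 1, $y\prec z$ for some
$z\in\{\cS,\cE\}$, and then $\{\cW,x,y,z\}$ is a square. The other two points
of $U$ are extremal, so they do not screen $\cW$. By Lemma~\ref{lem:cycle},
$\cW$ lies on a cycle of $\Gamma_U$. Next, $x$ is minimal in $U-\cW$ and lies
in the square $\{x,\cN,\cS,\cE\}$. The only other point of $U-\cW$ is $y$,
which is incomparable with $x$ and so does not screen it. Hence
$\Gamma_{U-\cW}=\Gamma_U-\cW$ also contains a cycle, contrary to
Lemma~\ref{lem:onecycle}.

By Step 3, $P_{\cW}$ is a chain. Moreover $P_{\cW}\prec F\cup M\cup P_{\cE}$,
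since the points of these three cells are $\succ\cW$ and lie in a lower row or
in a column further to the right. The symmetries carry the grid of $\sigma$ to
the grid of its image. Applying them, we find that $P_{\cN}$, $P_{\cS}$ and
$P_{\cE}$ are chains as well, and that
\[
   P_{\cW}\prec F\cup M\cup P_{\cE},\qquad
   P_{\cN}\prec G\cup M\cup P_{\cS},\qquad
   F\cup M\prec P_{\cS},\qquad G\cup M\prec P_{\cE}.
\]
This orders any two of the seven cells that share a row or a column. Thus the
seven cells are decreasing sequences, which occur in the order
\begin{align*}
   &P_{\cW},\ F,\ P_{\cN},\ M,\ P_{\cS},\ G,\ P_{\cE}
      &&\text{from left to right,}\\
   &P_{\cS},\ F,\ P_{\cE},\ M,\ P_{\cW},\ G,\ P_{\cN}
      &&\text{from bottom to top.}
\end{align*}
By Step 2, $\sigma$ is therefore an inflation of a pattern obtained from
\[
   5\,\underline{2}\,7\,\underline{4}\,1\,\underline{6}\,3
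\]
by deleting at least one of the underlined entries. Deleting one gives
$463152$, $426153$ or $526413$. Deleting two gives $35142$, $45312$ or $42513$.
Deleting all three gives $3412$. In every case $\sigma$ is a tower. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

Lemma~\ref{lem:count} gives (\ref{A:prig})$\Rightarrow$(\ref{A:sparse}).
Proposition~\ref{prop:forward} gives (\ref{A:psm})$\Rightarrow$(\ref{A:prig})
and the assertion about the parameters. We prove
(\ref{A:sparse})$\Rightarrow$(\ref{A:psm}) by induction on $n$, the case
$n\le1$ being trivial. Condition (\ref{A:sparse}) passes to patterns, so all
proper patterns of $\sigma$ are pseudosmooth. If $\sigma$ is decomposable or
has a good corner, it is therefore pseudosmooth by definition. Otherwise it is
a tower, by Proposition~\ref{prop:tower}. \qed

\begin{remark}[the rigid case]
The same lemmas recover the criterion of \cite{LM} for permutations. Since
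$S_{\lambda,\lambda}(1)=0$, the proof of Lemma~\ref{lem:count} shows that for
rigid $\sigma$ a nonempty $U\subseteq P_\sigma$ has at most $|U|-1$ covers. So
$P_\sigma$ contains no square, that is, $\sigma$ avoids $3412$ and $4231$.
Conversely, if there is no square, then every nonempty pattern of $\sigma$ has
a good corner by Lemma~\ref{lem:cornersquare}. The proof of
Lemma~\ref{lem:corner} then shows by induction that $S_{c,c}$ is surjective.
\end{remark}

\end{document}
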